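\documentclass[reqno,12pt]{amsart}

\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sabs}[1]{\lvert {#1} \rvert}
\newcommand{\snorm}[1]{\lVert {#1} \rVert}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\dbar}{\bar{\partial}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\title[A short proof of CR extension in $\C^n \times \R$]
{A short proof of the extension theorem for CR functions on boundaries in $\C^n \times \R$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lebl, Noell, and Ravisankar proved a Hartogs--Bochner theorem for domains in
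$\C^n \times \R$ whose boundary has only nondegenerate elliptic CR
singularities. We give a short proof of their theorem in its local and global
forms, for smooth and for real-analytic data. The substitution
$(z,s)=(r\zeta,r^2)$ removes the singularity, a Cauchy transform solves the
resulting problem across $r=0$, and the polynomial Dirichlet problem on an
ellipsoid lets us return to the original variables. The argument at the
singularity is the same for all $n \geq 1$ and all elliptic Bishop invariants.
It needs neither Malgrange's theorems nor Moser's convergence theorem.
\end{abstract}

\maketitle

\section{Introduction} \label{section:intro}

Write $(z,s)$ for the coordinates of $\C^n \times \R$, $n \geq 1$, and consider
a bounded domain $\Omega$ in this space whose boundary is smooth, meaning
$C^\infty$. The CR functions on $\Omega$ are those holomorphic in $z$ on each
leaf $\{s=c\}$. Lebl, Noell, and Ravisankar~\cite{LNR} studied the following
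question: \emph{Which smooth functions on $\partial\Omega$ are boundary values
of CR functions in $C^\infty(\overline{\Omega})$?} The unit ball shows where
the difficulty lies. Classical theory treats one leaf at a time. But the leaves
collapse at the two poles, the CR singular points of the sphere, and it is not
evident that the derivatives of the extension stay bounded there. The theorem
of \cite{LNR} says that the obvious necessary conditions suffice when every CR
singularity is nondegenerate and elliptic. Our purpose is to give a simpler
proof.

Elliptic CR singularities go back to Bishop~\cite{Bishop}, who attached a
shrinking family of analytic discs to a real surface in $\C^2$. The regularity
of the hypersurface swept out by these discs was established by
Kenig--Webster~\cite{KW}, Moser--Webster~\cite{MW}, Moser~\cite{Moser}, and
Huang--Krantz~\cite{HK}. For codimension two in higher dimensions, see
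Dolbeault--Tomassini--Zaitsev~\cite{DTZ}, Huang--Yin~\cite{HY}, and
Fang--Huang--Yin--Zhou~\cite{FHYZ}. In the present problem the hypersurface is
given, and what is at issue is the regularity of a function on it.

Identify $\C^n \times \R$ with $\{(z,w) \in \C^{n+1} : \Im w = 0\}$ by
$s = \Re w$. For $X \subset \C^n \times \R$, we call
$X_c = \{ z : (z,c) \in X \}$ a \emph{leaf} of $X$. In the local setting, let
\begin{equation} \label{eq:rho}
\rho(z) = Q(z) + E(z), \qquad
Q(z) = \sum_{j=1}^n \bigl( \sabs{z_j}^2 + \lambda_j (z_j^2+\bar{z}_j^2) \bigr),
\qquad 0 \leq \lambda_j < \tfrac{1}{2},
\end{equation}
with $E$ smooth, real-valued, and $O(\snorm{z}^3)$, and put
\begin{equation} \label{eq:MH}
H = \{ (z,s) : \snorm{z} < \delta_z,\ \rho(z) \leq s < \delta_w \}, \qquad
M = \{ (z,s) \in H : s = \rho(z) \}.
\end{equation}
The numbers $\delta_z,\delta_w > 0$ are \emph{small enough} if $\rho(z)>0$ for
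$0<\snorm{z}<\delta_z$, every leaf of $H$ is compact, and the origin is the
only CR singular point of $M$.\footnote{The positivity of $\rho$ holds once
$\delta_z$ is small and is tacit in \cite{LNR}. Without it, $H$ could have a
second component whose leaves are spherical shells, and a locally constant
function would not have to extend.}

\begin{thm}[{\cite[Theorem 1.1]{LNR}}] \label{thm:local}
Let $M$ and $H$ be as in \eqref{eq:rho} and \eqref{eq:MH}, with
$\delta_z,\delta_w$ small enough. Let $f \in C^\infty(M)$, and assume that
\begin{enumerate}[(i)]
\item if $n>1$, then $f$ is CR on $M \setminus \{0\}$;
\item if $n=1$, then for $0<c<\delta_w$ the function $f(\cdot,c)$ has a
continuous extension to $H_c$ that is holomorphic in the interior.
\end{enumerate}
Then $f$ is the boundary value of some $F \in C^\infty(H)$ that is CR on
$H \setminus M$, and the Taylor series of $F$ at the origin is a power series
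in $z$ and $w$ alone. When $M$ and $f$ are real-analytic, $F$ extends
holomorphically to a neighborhood of $H$ in $\C^{n+1}$.
\end{thm}

The global version reads as follows.

\begin{thm}[{\cite[Theorem 1.2]{LNR}}] \label{thm:global}
Let $\Omega \subset \C^n \times \R$ be a bounded domain whose boundary is
smooth and has only nondegenerate elliptic CR singularities. Let
$f \in C^\infty(\partial\Omega)$, and assume that
\begin{enumerate}[(i)]
\item if $n>1$, then $f$ is CR at the CR points of $\partial\Omega$;
\item if $n=1$, then whenever $\Omega_c \neq \emptyset$ the function
$f(\cdot,c)$ has a continuous extension to $(\overline{\Omega})_c$ that is
holomorphic on $\Omega_c$.
\end{enumerate}
Then $f$ is the boundary value of some $F \in C^\infty(\overline{\Omega})$ that
is CR on $\Omega$. When $\partial\Omega$ and $f$ are real-analytic, $F$ extends
holomorphically to a neighborhood of $\overline{\Omega}$ in $\C^{n+1}$.
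\end{thm}

The proof in \cite{LNR} has four stages. Away from the singularities it uses
the Hartogs--Bochner theorem, barrier estimates for difference quotients in
$s$, and slicing. On the quadric model it uses the Dirichlet problem on an
ellipse, Noether's theorem on invariants, and slicing again. Smoothness at the
singularity comes from the Malgrange--Mather division theorem and Malgrange's
theorem on ideals of smooth functions. Analyticity for $n=1$ splits into two
cases, settled by averaging over a finite map and by Moser's convergence
theorem~\cite{Moser}, and a Baire category argument passes to $n>1$. The same
authors later treated more general singularities when $n \geq 2$. For
real-analytic data see \cite{LNR:codim2,LNR:Severi}. For smooth data see
\cite{LNR:Lewy}, which shortens the first stage but still relies on Malgrange's
theorem.

We instead pull the whole problem back by $(\zeta,r) \mapsto (r\zeta,r^2)$ and
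let $r$ take both signs. The singular point is replaced by the ellipsoid
$\{Q \leq 1\}$, which is an ordinary leaf of a family with no CR singularities.
The nonsingular case of the theorem therefore shows that $F(r\zeta,r^2)$ is
smooth, or real-analytic, across $r=0$. Its $k$th Taylor coefficient in $r$
turns out to be a polynomial in $\zeta$ of degree at most $k$ and of the same
parity as $k$. Both smoothness and analyticity of $F$ are read off from this
one expansion. Beyond calculus and basic function theory, the only result we
quote is Severi's theorem at CR points.

The ingredients are known. The nonsingular case is H\"ormander's proof of the
Hartogs--Bochner theorem \cite[Theorems 2.3.1 and 2.3.2$'$]{Hormander}, based
on the method of Ehrenpreis~\cite{Ehrenpreis}, with a parameter carried along.
The argument on the ellipsoid is usually attributed to Fischer, see
\cite[Section 1]{KL}. Its use in this problem (for $n=1$) and the removal of
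Taylor terms one degree at a time come from \cite[Lemmas 5.1 and 6.1]{LNR},
where a rescaling identifies the leading term of $f$. Combining rescaling with
information about Taylor series is also a familiar way to prove regularity of
the hull at an elliptic point, as in \cite{KW,FHYZ} for smooth and
\cite{HK,HY} for real-analytic submanifolds. What we add is the observation
that the nonsingular extension theorem, applied across $r=0$, supplies all the
analysis needed at the singularity.

Section~\ref{section:prelim} fixes terminology, and
section~\ref{section:topology} describes the leaves.
Sections~\ref{section:away} and~\ref{section:poly} contain the two tools,
namely the nonsingular extension and the lemma on the ellipsoid. The smooth
assertions of both theorems are proved in section~\ref{section:smooth}, and the
real-analytic ones in section~\ref{section:analytic}.

\section{Elliptic CR singularities and regular families} \label{section:prelim}

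The CR singular points of $M$ or $\partial\Omega$ are the points of tangency
with a hyperplane $\{s=c\}$. Following \cite{LNR}, such a point of
$\partial\Omega$ is \emph{nondegenerate and elliptic} if, after a translation
and possibly a change of sign of $s$, the set $\overline{\Omega}$ is locally
$\{s \geq \rho(z)\}$, where $\rho = Q + O(\snorm{z}^3)$ and $Q$ is a positive
definite real quadratic form. The form $Q$ in \eqref{eq:rho} is positive
definite, and we use nothing else about it.

Choose $a>0$ and a small ball $B = \{\snorm{z}<\delta\}$ on which $\rho$ is
strictly convex and $\rho(z) \geq a\snorm{z}^2$. For small $\epsilon$ with
$0<\epsilon<\delta\sqrt{a}/2$, we call
\begin{equation} \label{eq:cap}
K = \{ (z,s) : z \in B,\ \rho(z) \leq s < \epsilon^2 \}
\end{equation}
a \emph{cap}. It is an open neighborhood of the singular point in $H$ or
$\overline{\Omega}$, it contains no other singular point, and its leaves are
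compact and convex.

Let $I$ be an open interval, and let $X \subset \C^n \times I$ be the closure in
$\C^n \times I$ of an open set with smooth boundary
$\partial X \subset \C^n \times I$. We call $X$ a \emph{regular family} if
\begin{enumerate}[(a)]
\item the projection $X \to I$ is proper,
\item $\partial X$ is transverse to the hyperplanes $\{s=c\}$, and
\item $\C^n \setminus X_c$ is connected for every $c \in I$.
\end{enumerate}
A function $f \in C^\infty(\partial X)$ is \emph{admissible} if for each
$c \in I$ the function $f(\cdot,c)$ is CR on $\partial X_c$ (when $n>1$), or
has a continuous extension to $X_c$ that is holomorphic in the interior (when
$n=1$). The CR vectors of $\partial X$ are tangent to the leaves, so for $n>1$
admissible just means CR. Throughout, $\dbar$ acts only in the variables of
$\C^n$.

We say a function on $A \subset \C^{n+1}$ is \emph{holomorphic at} $p \in A$ if
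near $p$ it is the restriction of a holomorphic function. Severi's theorem
states: \emph{A real-analytic CR function on a real-analytic generic
submanifold is holomorphic at every point}; see \cite[Corollary 1.7.13]{BER}.
By (b), $\partial X$ is generic in $\C^{n+1}$.

If $A$ is a generic submanifold, possibly with boundary, such as $\partial X$,
$H$, or $\overline{\Omega}$, then a function holomorphic at every point of $A$
extends holomorphically to a neighborhood of $A$. Indeed, take an extension on
a ball of radius $3t_p$ about each $p \in A$, and consider the concentric balls
of radius $t_p$. If two of these meet, the smaller lies in the triple of the
larger. The two extensions then agree on the smaller ball, since a generic
submanifold is a set of uniqueness for holomorphic functions.

\section{Topology of the leaves} \label{section:topology}

The next statement is essentially \cite[Propositions 3.1 and 3.2]{LNR}; see
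also \cite{DTZ}. We prove it by the usual flow argument of Morse theory.

\begin{prop} \label{prop:topology}
Let $X$ be the set $H$ of Theorem~\ref{thm:local} or the set
$\overline{\Omega}$ of Theorem~\ref{thm:global}, and let $\Sigma$ be the set of
CR singular points of its boundary. Then $X \setminus \Sigma$ is a regular
family.
\end{prop}

\begin{proof}
The set $\Sigma$ is compact and discrete, hence finite. We work in
$\C^n \times \R$, or in $\{s<\delta_w\}$ if $X=H$. A partition of unity gives a
smooth vector field $V$ on the complement of $\Sigma$ that satisfies $Vs=1$, is
tangent to $\partial X$, and equals $\partial/\partial s$ for large
$\snorm{z}$.

Suppose $X=\overline{\Omega}$. Each point of $\Sigma$ is a strict local minimum
or maximum of $s|_X$. Since $s$ is bounded on $X$, a backward trajectory in
$X \setminus \Sigma$ exists only for finite time. It therefore leaves every
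compact subset of $X \setminus \Sigma$ and converges to a point of $\Sigma$,
necessarily a local minimum. A backward trajectory that enters a cap at a local
minimum $p$ stays in that cap. So the points that flow back to $p$ form a
nonempty open set. These sets partition the connected set $X \setminus \Sigma$,
and hence there is just one local minimum. Likewise there is just one local
maximum. Thus $X \setminus \Sigma$ is the part of $X$ over
$I = (\min_X s, \max_X s)$. For $X=H$ the same holds with $I=(0,\delta_w)$.

Now (a) and (b) are clear. The flow of $V$ gives diffeomorphisms of $\C^n$ that
carry any leaf $X_c$, $c \in I$, onto any other. By compactness, the leaves
near the lower end of $I$ lie in a cap. They are convex, and (c) follows.
\end{proof}

\section{Away from CR singularities} \label{section:away}

We will apply the following lemma twice, first to the given family of leaves
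and then to the rescaled one.

\begin{lemma} \label{lem:regular}
Let $X$ be a regular family and let $f \in C^\infty(\partial X)$ be admissible.
Then $f$ has a unique extension $F \in C^\infty(X)$ with $\dbar F=0$. If
$\partial X$ and $f$ are real-analytic, then $F$ is holomorphic at every point
of $X$.
\end{lemma}

\begin{proof}
Write $X = \{\sigma \leq 0\}$ for a smooth defining function $\sigma$ on
$\C^n \times I$. By (b), $\dbar\sigma \neq 0$ on $\partial X$. We claim that
for each $k \geq 0$ there are a smooth extension $g$ of $f$ to $\C^n \times I$
and a smooth form $\alpha = \sum \alpha_j \, d\bar{z}_j$ such that
\begin{equation} \label{eq:almost}
\dbar g = \sigma^k \alpha, \qquad\text{and}\qquad
\dbar\sigma \wedge \alpha = 0 \ \text{ on } \partial X .
\end{equation}
For $k=0$ any extension will do, as the second condition is the CR equation for
$f$ if $n>1$ and is vacuous if $n=1$. Given \eqref{eq:almost}, let
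$b = \sum \alpha_j \sigma_{z_j} \big/ \bigl(\sigma^2 + \sum \sabs{\sigma_{z_j}}^2\bigr)$.
The form $\alpha - b \, \dbar\sigma$ vanishes on $\partial X$, so it equals
$\sigma\beta$ with $\beta$ smooth. Then
\begin{equation}
\dbar \Bigl( g - \frac{b\,\sigma^{k+1}}{k+1} \Bigr) = \sigma^{k+1} \alpha',
\qquad \alpha' = \beta - \frac{\dbar b}{k+1} .
\end{equation}
Applying $\dbar$ and dividing by $\sigma^k$ gives
$(k+1)\,\dbar\sigma \wedge \alpha' + \sigma\,\dbar\alpha' = 0$. Hence
$\dbar\sigma \wedge \alpha' = 0$ on $\partial X$, and the claim follows.

Fix $k \geq 2$. Let $\omega = \sum \omega_j \, d\bar{z}_j$ equal $\dbar g$ on
$X$ and $0$ off $X$. This form is $C^{k-1}$ and $\dbar$-closed. With
$z=(z_1,z')$ and $dA$ the area measure, put
\begin{equation} \label{eq:u}
u(z,s) = \frac{1}{\pi} \int_{\C} \omega_1(z_1-\tau,z',s) \, \frac{dA(\tau)}{\tau} .
\end{equation}
By (a) we may differentiate under the integral, so $u$ is $C^{k-1}$ jointly in
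$(z,s)$. Since
$\partial\omega_1/\partial\bar{z}_j = \partial\omega_j/\partial\bar{z}_1$, the
Cauchy--Pompeiu formula gives $\dbar u = \omega$.

The function $u(\cdot,c)$ vanishes off $X_c$. If $n>1$, this follows from (c),
because it is holomorphic there and zero for large $\snorm{z'}$. If $n=1$ and
$z \notin X_c$, then by Green's formula, admissibility, and Cauchy's theorem,
\begin{equation}
u(z,c) = \frac{1}{\pi} \int_{X_c} \frac{g_{\bar{\tau}}(\tau,c)}{z-\tau} \, dA(\tau)
= \frac{1}{2\pi i} \int_{\partial X_c} \frac{f(\tau,c)}{z-\tau} \, d\tau = 0 .
\end{equation}
So $F=g-u$ is a $C^{k-1}$ extension of $f$ with $\dbar F=0$ on $X$. By the
maximum principle on each leaf, such an extension is unique. In particular it
does not depend on $k$, and $F \in C^\infty(X)$.

Now suppose the data are real-analytic, and fix $c \in I$. By Severi's theorem,
$f$ has a holomorphic extension $\tilde{f}$ to $W \times D$, where
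$W \subset \C^n$ is a neighborhood of $\partial X_c$ and $D \subset \C$ is a
disc about $c$. Choose $\chi \in C_c^\infty(W)$ equal to $1$ near
$\partial X_c$. For real $s$ near $c$, we have $\chi=1$ near $\partial X_s$,
and $X_s$ meets the support of $\dbar\chi$ in the same set as $X_c$ does. For
such $s$ we may therefore construct $F=g-u$ from
\begin{equation}
g = \chi \tilde{f}, \qquad \omega = \tilde{f} \, \mathbf{1}_{X_c} \, \dbar\chi ,
\end{equation}
where $\mathbf{1}_{X_c}$ is the indicator function. These formulas and
\eqref{eq:u} make sense with $s$ replaced by any $w \in D$, and they depend
holomorphically on $w$. The form $\omega$ is still smooth and $\dbar$-closed,
so $\dbar(g-u) = \tilde{f}\,(1-\mathbf{1}_{X_c})\,\dbar\chi$, which vanishes
for $z$ near $X_c$. Thus $g-u$ is holomorphic near $X_c \times \{c\}$ in
$\C^{n+1}$.
\end{proof}

\section{Polynomial case} \label{section:poly}

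A holomorphic polynomial $P(z,w)$ has \emph{weight} $k$ if it is a linear
combination of the monomials $z^\gamma w^j$ with $\sabs{\gamma}+2j=k$. In that
case $P(r\zeta,r^2) = r^k P(\zeta,1)$.

\begin{lemma} \label{lem:poly}
Let $Q$ be a positive definite real quadratic form on $\C^n$. Let $p$ be
continuous on $\{Q \leq 1\}$ and holomorphic in the interior. Suppose that on
$\{Q=1\}$ it agrees with a homogeneous polynomial $h$ of degree $k$ in
$\zeta,\bar{\zeta}$. Then $p(\zeta)=P(\zeta,1)$ for a holomorphic polynomial
$P$ of weight $k$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the Laplacian. The linear map
$v \mapsto \Delta\bigl((1-Q)v\bigr)$ takes the space of polynomials in
$\zeta,\bar{\zeta}$ of degree at most $k-2$ (the zero space if $k<2$) to
itself. It is injective by the maximum principle, hence surjective. So
$h-(1-Q)v$ is harmonic for some such $v$. This polynomial has the same boundary
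values as $p$, and so it equals $p$. As $p$ is holomorphic,
$p = \sum_{\sabs{\gamma} \leq k} c_\gamma \zeta^\gamma$. The identity
$p(-\zeta)=(-1)^k p(\zeta)$ holds on $\{Q=1\}$ and therefore inside, so
$c_\gamma=0$ unless $k-\sabs{\gamma}$ is even. Take
$P = \sum c_\gamma z^\gamma w^{(k-\sabs{\gamma})/2}$.
\end{proof}

\section{Smooth case} \label{section:smooth}

Let $f$ be as in Theorem~\ref{thm:local} or Theorem~\ref{thm:global}.
Proposition~\ref{prop:topology} and Lemma~\ref{lem:regular} give a CR extension
$F$ that is smooth up to the boundary away from the CR singular points. Set
$F=f$ at those points. It remains to study $F$ on a cap $K$ as in
\eqref{eq:cap}. Define
\begin{equation}
T(\zeta,r) = (r\zeta,r^2), \qquad q(\zeta,r) = r^{-2}\rho(r\zeta) .
\end{equation}
Since $\rho(r\zeta)$ vanishes to second order on $\{r=0\}$, the function $q$
extends smoothly across $r=0$ with $q(\zeta,0)=Q(\zeta)$. It is real-analytic
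if $\rho$ is. Let
\begin{equation}
Y = \{ (\zeta,r) \in \C^n \times (-\epsilon,\epsilon) :
r\zeta \in B,\ q(\zeta,r) \leq 1 \} .
\end{equation}
Then $Y_0 = \{Q \leq 1\}$, and for $r \neq 0$ the dilation
$\zeta \mapsto r\zeta$ carries $Y_r$ onto $K_{r^2}$.

\begin{lemma} \label{lem:rescale}
The set $Y$ is a regular family, and $G = F \circ T$ belongs to $C^\infty(Y)$.
If $\rho$ and $f$ are real-analytic, then $G$ is holomorphic at every point of
$Y$.
\end{lemma}

\begin{proof}
We have $q \geq a\snorm{\zeta}^2$. Hence $\snorm{\zeta} \leq 1/\sqrt{a}$ and
$\snorm{r\zeta} \leq \delta/2$ on $Y$, which gives (a). Each $q(\cdot,r)$ is
convex and vanishes at $0$. So it has no critical point where $q=1$, and $Y_r$
is convex. This gives (b) and (c).

The function $f \circ T$ is smooth on $\partial Y$, and real-analytic if the
data are. It is admissible, since for $r \neq 0$ the dilation is biholomorphic,
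and for $r=0$ the function is constant. Apply Lemma~\ref{lem:regular}. On each
leaf, the resulting extension and $F \circ T$ are holomorphic with the same
boundary values, so they coincide.
\end{proof}

\begin{lemma} \label{lem:expansion}
There are holomorphic polynomials $P_0,P_1,\ldots$, with $P_k$ of weight $k$,
such that the sums $S_k = P_0+\dots+P_{k-1}$ satisfy
\begin{equation} \label{eq:expansion}
G = S_k \circ T + r^k G_k, \qquad G_k \in C^\infty(Y),
\end{equation}
for every $k \geq 0$.
\end{lemma}

\begin{proof}
Start with $S_0=0$ and $G_0=G$, and assume \eqref{eq:expansion} for some $k$.
Then $\dbar G_k=0$ for $r \neq 0$, and by continuity also for $r=0$. The smooth
function $\varphi(z) = (f-S_k)\bigl(z,\rho(z)\bigr)$ satisfies
\begin{equation} \label{eq:boundary}
\varphi(r\zeta) = r^k G_k(\zeta,r) \qquad \text{for } (\zeta,r) \in \partial Y .
\end{equation}
Taking $r=\sqrt{\rho(z)}$ and $\zeta=z/r$, we find $\varphi(z)=O(\snorm{z}^k)$.
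By Taylor's theorem, $\varphi = h + O(\snorm{z}^{k+1})$, where $h$ is a
homogeneous polynomial of degree $k$ in $z,\bar{z}$, possibly zero. Divide
\eqref{eq:boundary} by $r^k$ and let $r \to 0$ along $\partial Y$, which is
transverse to $\{r=0\}$. We obtain $G_k(\cdot,0)=h$ on $\{Q=1\}$.

By Lemma~\ref{lem:poly}, $G_k(\zeta,0)=P_k(\zeta,1)$ on $Y_0$ for some $P_k$ of
weight $k$. The quotient
\begin{equation}
G_{k+1}(\zeta,r) = \frac{G_k(\zeta,r)-P_k(\zeta,1)}{r}
\end{equation}
is smooth on $Y$, because its numerator vanishes on $\{r=0\}$. This includes
the points of $\partial Y$, where $r$ and $1-q$ can be taken as two of the
local coordinates. Since $r^k P_k(\zeta,1) = P_k \circ T$, we have
\eqref{eq:expansion} for $k+1$.
\end{proof}

\begin{proof}[Proof of the smooth assertions of Theorems~\ref{thm:local}
and~\ref{thm:global}]
On $K \setminus \{0\}$ use the coordinates $r=\sqrt{s}$ and $\zeta=z/r$. In
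these coordinates $F-S_k=r^k G_k$, and
\begin{equation}
\frac{\partial}{\partial z_j} = \frac{1}{r}\frac{\partial}{\partial \zeta_j},
\qquad
\frac{\partial}{\partial s} = \frac{1}{2r^2}
\biggl( r\frac{\partial}{\partial r}
- \sum_{j=1}^n \Bigl( \zeta_j \frac{\partial}{\partial \zeta_j}
+ \bar{\zeta}_j \frac{\partial}{\partial \bar{\zeta}_j} \Bigr) \biggr) .
\end{equation}
Hence a derivative of $F-S_k$ of order $m$ in $(z,\bar{z},s)$ is $r^{k-2m}$
times a function in $C^\infty(Y)$. If $k>2m$, it tends to $0$ at the origin.
Since $S_k$ is a polynomial and $k$ is arbitrary, $F$ and all its derivatives
extend continuously to the origin. Thus $F \in C^\infty(K)$, and its Taylor
series at the origin is $\sum_k P_k(z,w)$.
\end{proof}

\begin{example}
Rescaling alone would not suffice. For the degenerate singularity
$s=\snorm{z}^4$ and $f=\snorm{z}^2$ of \cite[Example 2.2]{LNR}, the
substitution $(r\zeta,r^4)$ produces a regular family and the smooth function
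$G=r^2$. But $r^2$ is not a polynomial in $r\zeta$ and $r^4$, so the analogue
of Lemma~\ref{lem:poly} fails, and indeed $F=\sqrt{s}$.
\end{example}

\section{Real-analytic case} \label{section:analytic}

The Taylor series of $F$ and of $G$ have the same coefficients, and this gives
convergence.

\begin{proof}[Proof of the real-analytic assertions of Theorems~\ref{thm:local}
and~\ref{thm:global}]
By Lemma~\ref{lem:regular}, $F$ is holomorphic at every point other than the CR
singularities. At a singularity keep the notation of
section~\ref{section:smooth}, and write
$\sum_k P_k = \sum c_{\gamma j} z^\gamma w^j$. By \eqref{eq:expansion}, the
Taylor series of $G$ at the interior point $(0,0)$ of $Y$ is
\begin{equation}
\sum_{\gamma,j} c_{\gamma j} \, \zeta^\gamma \, r^{\sabs{\gamma}+2j} .
\end{equation}
By Lemma~\ref{lem:rescale}, this series converges absolutely to $G$ near
$(0,0)$. Setting $\zeta_1=\dots=\zeta_n=r=\eta$ for a small $\eta>0$, we get
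\begin{equation}
\sum_{\gamma,j} \sabs{c_{\gamma j}} \, (\eta^2)^{\sabs{\gamma}+j} < \infty .
\end{equation}
So $\Phi(z,w) = \sum c_{\gamma j} z^\gamma w^j$ is holomorphic on the polydisc
of radius $\eta^2$, and $\Phi \circ T = F \circ T$ near $(0,0)$. For small
$s>0$, the set $K_s \times \{s\}$ lies in this polydisc, and $\Phi(\cdot,s)$
agrees with $F(\cdot,s)$ near $z=0$. By the identity theorem they agree on the
whole convex leaf $K_s$. Thus $F=\Phi$ on $K$ near the origin.

We have shown that $F$ is holomorphic at every point of $H$ or
$\overline{\Omega}$. As noted in section~\ref{section:prelim}, it then extends
holomorphically to a neighborhood of that set in $\C^{n+1}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BER}
M.~S. Baouendi, P. Ebenfelt, and L.~P. Rothschild,
\emph{Real submanifolds in complex space and their mappings},
Princeton University Press, 1999.

\bibitem{Bishop}
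E. Bishop,
\emph{Differentiable manifolds in complex Euclidean space},
Duke Math. J. \textbf{32} (1965), 1--21.

\bibitem{DTZ}
P. Dolbeault, G. Tomassini, and D. Zaitsev,
\emph{On Levi-flat hypersurfaces with prescribed boundary},
Pure Appl. Math. Q. \textbf{6} (2010); arXiv:0904.0481.

\bibitem{Ehrenpreis}
L. Ehrenpreis,
\emph{A new proof and an extension of Hartogs' theorem},
Bull. Amer. Math. Soc. \textbf{67} (1961), 507--509.

\bibitem{FHYZ}
H. Fang, X. Huang, W. Yin, and Z. Zhou,
\emph{Bounding smooth Levi-flat hypersurfaces in a Stein manifold},
arXiv:2409.08470.

\bibitem{Hormander}
L. H\"ormander,
\emph{An introduction to complex analysis in several variables},
3rd ed., North-Holland, 1990.

\bibitem{HK}
X. Huang and S.~G. Krantz,
\emph{On a problem of Moser},
Duke Math. J. \textbf{78} (1995), 213--228.

\bibitem{HY}
X. Huang and W. Yin,
\emph{Flattening of CR singular points and analyticity of local hull of holomorphy},
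arXiv:1210.5146.

\bibitem{KW}
C.~E. Kenig and S.~M. Webster,
\emph{The local hull of holomorphy of a surface in the space of two complex variables},
Invent. Math. \textbf{67} (1982), 1--21.

\bibitem{KL}
D. Khavinson and E. Lundberg,
\emph{A tale of ellipsoids in potential theory},
Notices Amer. Math. Soc. \textbf{61} (2014), 148--156; arXiv:1309.2042.

\bibitem{LNR}
J. Lebl, A. Noell, and S. Ravisankar,
\emph{Extension of CR functions from boundaries in $\C^n \times \R$},
Indiana Univ. Math. J. \textbf{66} (2017); arXiv:1505.05255.

\bibitem{LNR:codim2}
J. Lebl, A. Noell, and S. Ravisankar,
\emph{Codimension two CR singular submanifolds and extensions of CR functions},
J. Geom. Anal. \textbf{27} (2017); arXiv:1604.02073.

\bibitem{LNR:Lewy}
J. Lebl, A. Noell, and S. Ravisankar,
\emph{On Lewy extension for smooth hypersurfaces in $\C^n \times \R$},
Trans. Amer. Math. Soc. \textbf{371} (2019), 6581--6603.

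\bibitem{LNR:Severi}
J. Lebl, A. Noell, and S. Ravisankar,
\emph{A CR singular analogue of Severi's theorem},
Math. Z. \textbf{299} (2021); arXiv:1909.04752.

\bibitem{Moser}
J. Moser,
\emph{Analytic surfaces in $\C^2$ and their local hull of holomorphy},
Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{10} (1985), 397--410.

\bibitem{MW}
J. Moser and S.~M. Webster,
\emph{Normal forms for real surfaces in $\C^2$ near complex tangents and hyperbolic surface transformations},
Acta Math. \textbf{150} (1983), 255--296.

\end{thebibliography}

\end{document}
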